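\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[Vacuum and blowup in an aggregation model]{On vacuum and gradient blowup in a nonlocal aggregation model with nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study nonnegative smooth solutions of a one-dimensional aggregation equation with degenerate diffusion. Li and Zhang showed that compact support forces the gradient to blow up. We prove that positive data give global smooth solutions, and that a single zero of a nontrivial datum forces blowup whenever $\int_{-R}^R|x|u_0\,dx=o(\log R)$. This condition is sharp: there is a global smooth solution whose datum vanishes on a half-line and satisfies $\int_{-R}^R|x|u_0\,dx=O(\log R)$.
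\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
\partial_tu+\partial_x(u\,\partial_xK*u)=r\,\partial_x(u^2\partial_xu),& t>0,\ x\in\R,\\
u(0,x)=u_0(x)\ge0,
\end{cases}
\end{equation}
where $K(x)=e^{-|x|}$ and $r>0$. Topaz, Bertozzi and Lewis \cite{TBL} proposed it as a model for swarms. The density $u$ is carried by the sum of a long-range attractive velocity $\partial_xK*u$ and a local dispersal velocity $-ru\partial_xu$, which switches off in vacuum.

Weak solutions of such equations are treated in \cite{BS,BRB}. The motion of their supports in the closely related degenerate Keller--Segel systems is studied in \cite{Fi,KY,FH}. Black \cite{Bl1,Bl2} showed, for degenerate chemotaxis systems in bounded domains, that no new vacuum appears inside the positivity set. Without attraction, \eqref{eq} is a porous medium equation. In that case local smooth solutions were constructed by \^Otani and Sugiyama \cite{OS}, and every vacuum point is eventually invaded \cite[Chapter 14]{Va}. With attraction this last point is unclear, because the attractive flow stretches the neighborhood of a vacuum point.

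The closest earlier work is that of Li and Zhang \cite{LZ}. We use the following part of their Theorems 1.1--1.3, in which $H^\infty=\bigcap_kH^k(\R)$.

\begin{thm}[Local theory \cite{LZ}]\label{thmLZ}
For $0\le u_0\in H^\infty$, problem \eqref{eq} has a unique maximal smooth solution $u\ge0$, which belongs to $C([0,T^*);H^k)$ for all $k$. If $T^*<\infty$, then $\|\partial_xu(t)\|_\infty\to\infty$ as $t\to T^*$. If $u_0\in L^1$, then $u\in C([0,T^*);L^1)$ and the mass is conserved.
\end{thm}

Their blowup theorem \cite[Theorem 1.4]{LZ} says that $T^*<\infty$ if $u_0\not\equiv0$ has compact support. Its proof follows the two ends of the support until they meet. To our knowledge, the lifespan has not been determined for data with unbounded support. Our first theorem shows that blowup requires vacuum, however small $u_0$ may be at infinity.

\begin{thm}[Global regularity without vacuum]\label{thm1}
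If $u_0\in H^\infty$ and $u_0>0$ on $\R$, then $T^*=\infty$.
\end{thm}

The second theorem replaces compact support by a single zero. It characterizes blowup for all data with finite first moment, and slightly beyond.

\begin{thm}[Characterization of blowup]\label{thm2}
Let $0\le u_0\in H^\infty$, $u_0\not\equiv0$, and assume
\begin{equation}\label{mom}
\int_{-R}^R|x|u_0(x)\,dx=o(\log R)\qquad\text{as }R\to\infty.
\end{equation}
Then $T^*<\infty$ if and only if $u_0$ has a zero. If $u_0(\alpha)=0$ and $xu_0\in L^1$, then
\begin{equation}\label{life}
T^*\le\frac{e^{D_++D_-}-1}{\|u_0\|_1}.
\end{equation}
Here $D_+$ (resp.\ $D_-$) is the mean distance from $\alpha$ of the mass to its right (resp.\ left), and is $0$ if there is no such mass.
\end{thm}

It is natural to expect that \eqref{mom} can be dropped, as for the porous medium equation. The last theorem disproves this. One cannot even replace $o$ by $O$.

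\begin{thm}[Global regularity with vacuum]\label{thm3}
There is $u_0\in H^\infty\cap L^1$, vanishing on $(-\infty,0]$ and positive on $(0,\infty)$, such that
\[
\int_{-R}^R|x|u_0(x)\,dx=O(\log R)\qquad\text{and}\qquad T^*=\infty .
\]
\end{thm}

\begin{rem}
This datum has finite moments of every order below one. The theorems identify the critical order of growth in \eqref{mom}. They do not identify a critical constant, nor classify the data with vacuum that violate \eqref{mom}.
\end{rem}

\begin{rem}
We do not use the $p$-independent growth bound in \cite[Theorem 1.2]{LZ}. In the arXiv version its derivation has the sign of $\partial_{xx}K*u$ reversed. Lemma \ref{energy} below supplies the $L^\infty$ bound we need.
\end{rem}

Section 2 contains a continuation criterion and the proof of Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections 3 and 4. Several tools are borrowed. Vacuum is followed along characteristics as in \cite{LZ}, and stability is proved in $H^{-1}$ as in \cite{BS,BRB}. Barriers for the cumulative mass go back to \cite{JL}; see also \cite{KY,FH}. Section 4 uses a discrete two-point argument in the spirit of \cite{KNV}, and topological shooting in the manner of Wa\.zewski \cite{Wa} and of the multi-soliton construction in \cite{CMM}.

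\medskip
\textbf{Notations.} We write $\|\cdot\|_p$ for the $L^p(\R)$ norm and $M=\|u_0\|_1$. Subscripts denote partial derivatives and a dot denotes $d/dt$. The function $ru(rt,x)$ solves \eqref{eq} with $r=1$, and all our statements are invariant under this change. We therefore take $r=1$. Put
\[
A=\int_x^\infty e^{x-y}u\,dy,\qquad B=\int_{-\infty}^xe^{y-x}u\,dy,\qquad V=\partial_xK*u=A-B .
\]
Then $V_x=A+B-2u$ and $(AB)_x=uV$, so that
\begin{equation}\label{Pi}
u_t=\Pi_{xx},\qquad \Pi=\tfrac13u^3-AB .
\end{equation}
The characteristics are defined by $\dot X(t,\alpha)=V(t,X(t,\alpha))$, $X(0,\alpha)=\alpha$. Along them $\frac d{dt}u=(uu_{xx}+2u_x^2-V_x)u$. Hence $u(t,X(t,\alpha))=0$ if and only if $u_0(\alpha)=0$.

\section{A continuation criterion and proof of Theorem \ref{thm1}}

We begin with bounds that remain valid up to the blowup time.

\begin{lem}[A priori estimates]\label{energy}
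Let $T\le T^*$ be finite. There is $C$, depending only on upper bounds for $T$ and $\|u_0\|_{H^1}$, such that for $t<T$
\[
\|u\|_\infty+\|V\|_{W^{1,\infty}}+\|u^3\|_{H^1}\le C,\qquad u(t,x)^7\le C\int_Ju(t,y)\,dy ,
\]
where $J$ is any closed unit interval containing $x$. Moreover $u(t,x)\to0$ as $|x|\to\infty$, uniformly for $t<T$.
\end{lem}

\begin{proof}
For $p=2,6$, testing with $u^{p-1}$ gives
\[
\frac1p\frac d{dt}\|u\|_p^p+\frac{p-1}2\int u^pu_x^2\le\frac{p-1}2\int u^{p-2}V^2\le2(p-1)\|u\|_p^p .
\]
This bounds $\|u\|_2$, $\|u\|_6$, $\iint u^2u_x^2$ and $\|V\|_\infty\le\|u\|_2$. Testing with $u^2u_t$ gives
\[
\frac12\int u^2u_t^2+\frac12\frac d{dt}\|u^2u_x\|_2^2\le\frac12\int u^2(uV)_x^2\le\|V\|_\infty^2\int u^2u_x^2+16\|u\|_6^6 .
\]
Thus $\|u^3\|_{H^1}\le C$, and the bounds on $u$ and $V_x$ follow. Since $u^3$ is uniformly $\frac12$-H\"older in $x$, we have $u\ge u(t,x)/2$ on a subinterval of $J$ of length $u(t,x)^6/C$. This proves the second inequality. Finally $(u^3)_t\in L^2((0,T)\times\R)$. So $\{u^3(t)\}_{t<T}$ is precompact in $L^2$ and bounded in $H^1$, hence precompact in $C_0(\R)$.
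\end{proof}

\begin{lem}[Stability]\label{stab}
Let $u^l$ and $u$ be solutions on $[0,t_l]$, with $t_l$ bounded and $u_0^l\to u_0$ in $H^1$. Then $\sup_{t\le t_l}(\|u^l-u\|_\infty+\|V^l-V\|_\infty)\to0$.
\end{lem}

\begin{proof}
Put $w=u-u^l$ and $s=K*w$, so that $s-s_{xx}=2w$. Write $u^3-(u^l)^3=3aw$, where $0\le a\le C$. Then
\begin{align*}
\frac14\frac d{dt}\|s\|_{H^1}^2&=\int aw(s-2w)+\int s_x(wV+u^ls_x)\\
&\le\frac18\int as^2-\frac14\int(s^2-s_x^2)V_x+\int u^ls_x^2\le C\|s\|_{H^1}^2 .
\end{align*}
Hence $w\to0$ in $H^{-1}$, uniformly in $t$. By Lemma \ref{energy} the functions $w$ are equicontinuous in $x$, so $w\to0$ uniformly. Also $\|V^l-V\|_\infty\le2\|w\|_\infty$.
\end{proof}

The next result says that blowup can only come from the vacuum set.

\begin{prop}[Continuation criterion]\label{crit}
Let $T\le T^*$ be finite. Suppose that for every zero $\alpha$ of $u_0$,
\[
\sup_{t<T}u(t,X(t,\alpha)+y)=o(|y|)\qquad\text{as }y\to0 .
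\]
Then $T<T^*$.
\end{prop}

\begin{proof}
We may assume $u_0\not\equiv0$. Let $|V_x|\le\Lambda$ for $t<T$, so that $e^{-\Lambda t}\le\partial_\alpha X\le e^{\Lambda t}$. Constants below do not depend on $\alpha$ or on $t<T$.

\texttt{Step 1}: $u(t,X(t,\alpha))\le Cu_0(\alpha)$. Fix $\eta>0$ so small that $a(t)=2\eta e^{(2\Lambda+1)t}$ satisfies $3a(T)^2<1$. Call $\alpha$ good if, for some $\ell>0$,
\[
|u_0'|<\eta\ \text{ on }[\alpha-\ell,\alpha+\ell],\qquad \sup_{t<T}u(t,X(t,\alpha)\pm\ell)<\eta\ell .
\]
By Lemma \ref{energy}, the good set is open and contains all $\alpha$ with $|\alpha|$ large. It contains the zeros of $u_0$, by hypothesis and because $u_0'$ vanishes there. So $u_0$ has a positive lower bound on the complement, where the claim follows from $u\le C$.

Let $\alpha$ be good with $u_0(\alpha)>0$. In the variable $y=x-X(t,\alpha)$,
\[
u_t=u^2u_{yy}+2uu_y^2-(V-\dot X)u_y-V_xu,\qquad |V-\dot X|\le\Lambda|y| .
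\]
The function $\bar u=a(t)(y^2+\eta^{-2}u_0(\alpha)^2)^{1/2}$ exceeds $u$ on the parabolic boundary of $\{|y|\le\ell\}$. At a first contact the equation would give $u_t\le(3a^2+2\Lambda)\bar u<\bar u_t$, which is impossible. Thus $u\le\bar u$, and we set $y=0$.

\texttt{Step 2}: Two-sided bounds after rescaling. Let $\eps=u_0(\alpha)>0$ and $w(t,z)=\eps^{-1}u(t,X(t,\alpha)+\eps z)$. Then
\[
w_t+(bw)_z=(w^2w_z)_z,\qquad b(t,0)=0,\quad |b_z|\le\Lambda .
\]
Put $\ell(t)=e^{-\Lambda t}/(2\|u_0'\|_\infty)$. The points with $|z|\le\ell(t)$ lie on characteristics along which $\eps/2\le u_0\le3\eps/2$. So $0<w\le C$ there, by Step 1.

The function $\underline w=\frac13e^{-\Lambda't}(1-z^2/\ell(t)^2)$ lies below $w$ at $t=0$ and at $|z|=\ell(t)$. It satisfies $\underline w_t+b\underline w_z\le-\Lambda'\underline w$. At a first contact the equation would give $w_t+bw_z\ge-(\Lambda+2\ell(T)^{-2})w$. For large $\Lambda'$ this is impossible. Hence $C^{-1}\le w\le C$ for $|z|\le\ell(T)/2$.

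\texttt{Step 3}: Gradient bound. Testing with $w$ times the square of a cutoff bounds $v=w^2w_z$ in $L^2((0,T)\times\{|z|<\ell(T)/4\})$. Moreover
\[
v_t=(w^2v_z-bv-b_zw^3)_z .
\]
This is a linear, uniformly parabolic equation in divergence form, with bounded coefficients, bounded flux source $b_zw^3$ and bounded initial values. For such equations, the supremum of a solution away from the lateral boundary is controlled by these bounds and its $L^2$ norm \cite[Chapter III, Theorem 8.1]{LSU}. Therefore $|u_x(t,X(t,\alpha))|=|w_z(t,0)|\le C$. At zeros of $u$ we have $u_x=0$. So $u_x$ is bounded on $[0,T)\times\R$, and Theorem \ref{thmLZ} gives $T<T^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $T^*<\infty$, Proposition \ref{crit} applies with $T=T^*$, its hypothesis being empty. This is a contradiction.
\end{proof}

We say that $u_0\in H^\infty$ has an \emph{edge} at $X_0$ if it vanishes on $(-\infty,X_0]$ and is positive on $(X_0,\infty)$. We then write $X(t)=X(t,X_0)$ and $W(t,x)=\int_{-\infty}^xu(t,y)\,dy$.

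\begin{cor}\label{edge}
Let $u_0^l$ and $u_0$ have edges at $X_0^l$ and $X_0$, with $X_0^l\to X_0$ and $u_0^l\to u_0$ in $H^1$. Suppose that $u^l$ exists on $[0,t_l]$, that $t_l\to\bar t<\infty$, and that
\begin{equation}\label{flat}
W^l(t,X^l(t)+y)\le y^8\qquad(0\le y\le1,\ t\le t_l).
\end{equation}
Then $T^*(u_0)>\bar t$.
\end{cor}

\begin{proof}
Otherwise Lemma \ref{stab} shows that $u$ satisfies \eqref{flat} for all $t<T^*$. By Lemma \ref{energy}, $u(t,X(t)+y)\le Cy^{8/7}$ for $0\le y\le1$. Since $u=0$ to the left of $X(t)$, Proposition \ref{crit} applies with $T=T^*$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

By Theorem \ref{thm1} we only need to treat data with a zero. After a translation, $u_0(0)=0$. Summing \eqref{mom} over dyadic intervals gives $M<\infty$ and
\begin{equation}\label{mom2}
\int\min(|x|,2R)\,u_0\,dx=o(\log R).
\end{equation}
Let $X=X(t,0)$. Since $\Pi_x=0$ at $X$, the masses $M_+$ and $M_-$ to the right and left of $X$ are conserved.

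Choose an odd smooth $\psi$ which equals $x$ on $[-R,R]$, is concave on $[0,\infty)$, is constant on $[2R,\infty)$, and satisfies $|\psi''|\le2/R$. We consider times $t<\min(T^*,R/2M)$, for which $|X|\le R/2$. Define
\[
d_+=\frac1{M_+}\int_X^\infty(\psi-X)u\,dx,\qquad d_-=\frac1{M_-}\int_{-\infty}^X(X-\psi)u\,dx ,
\]
with $d_\pm=0$ if $M_\pm=0$. Both are nonnegative. Write $A_0,B_0$ for the values of $A,B$ at $X$. By \eqref{Pi},
\[
\frac d{dt}\int_X^\infty\psi u=-A_0B_0+\int_X^\infty\psi''\Pi\le-A_0B_0+\frac{2M^2}R ,
\]
because $\psi''\le0$ on $(X,\infty)$ and $\int AB\,dx\le M^2$. The same bound holds for $-\frac d{dt}\int_{-\infty}^X\psi u$. Since $\dot X=A_0-B_0$, we obtain, whenever $M_\pm>0$,
\[
\dot d_\pm\le-\frac{A_0B_0}{M_\pm}\mp(A_0-B_0)+\frac CR .
\]
For $x\ge X$ we have $e^{X-\psi(x)}\le e^{X-x}+e^{-R/2}$. Jensen's inequality therefore gives $A_0\ge M_+(e^{-d_+}-e^{-R/2})$, and likewise $B_0\ge M_-(e^{-d_-}-e^{-R/2})$.

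Put $d=d_++d_-$. If both masses are positive, the terms $A_0-B_0$ cancel in $\dot d$. If $M_-=0$ then $B_0=0$, and if $M_+=0$ then $A_0=0$. In all cases
\[
\dot d\le-Me^{-d}+C/R ,
\]
with $C$ independent of $R$. By \eqref{mom2}, $e^{d(0)}=R^{o(1)}$. So for large $R$ the function $e^d\ge1$ decreases at rate at least $M-Ce^{d(0)}/R>0$. It follows that
\[
\min\Bigl(T^*,\frac R{2M}\Bigr)\le\frac{e^{d(0)}-1}{M-Ce^{d(0)}/R}\le R^{o(1)} .
\]
Hence $T^*<\infty$. If $xu_0\in L^1$, then $d(0)\le D_++D_-$, and $R\to\infty$ gives \eqref{life}. \qed

\section{Proof of Theorem \ref{thm3}}

The solution will consist of a cluster, called the core, which absorbs an infinite row of small bumps one at a time. If the row is well balanced, neighboring bumps transmit a pull over long distances, and the $n$th bump arrives at a time polynomial in $n$. The core is then dragged to the right faster than a large multiple of $\log t$. The edge follows it without ever catching up. Both the balance and the motion of the edge are unstable, so the initial positions will be found by shooting.

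\subsection{Mass coordinates}
Let $u_0$ have an edge and finite mass. Let $Y(t,m)$, $0<m<M$, be the inverse of $W(t,\cdot)$ on $(X(t),\infty)$. Then
\begin{equation}\label{WY}
W_t+VW_x=W_x^2W_{xx},\qquad Y_t=V-\partial_m(\tfrac13u^3)=V+Y_m^{-4}Y_{mm},
\end{equation}
and $V=\int_0^M\operatorname{sgn}(m'-m)e^{-|Y(m')-Y(m)|}dm'$ at $Y(m)$. Let $\bar Y_{a,b}$ be the mean of $Y$ over $(a,b)$. Let $V_{a,b}$ be the part of $V$ due to $m'\notin(a,b)$. By antisymmetry,
\begin{equation}\label{mean}
(b-a)\frac d{dt}\bar Y_{a,b}=\int_a^bV_{a,b}\,dm-\tfrac13\bigl[u^3\bigr]_{m=a}^{m=b}.
\end{equation}

For $0<a<b<M$, put $\sigma=b-a$, $a'=a+\sigma/5$ and
\[
H(m)=\int_m^b\bigl(3(s-a')(b-s)\bigr)^{-1/3}ds\le2\sigma^{1/3}\qquad(a'\le m\le b).
\]
We say that $[a,b]$ is \emph{$\kappa$-localized at $c$} if
\[
Y(m)+H(m)\le c+\kappa,\qquad Y(a+b-m)-H(m)\ge c-\kappa\qquad(a'\le m\le b).
\]
This implies $|Y-c|\le\kappa$ on $[a,b]$.

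\begin{lem}[Localization]\label{loc}
Let $c(t)$ and $\kappa(t)$ be piecewise $C^1$. Suppose that the localization inequalities are strict just before $t_1$, and that at $t_1$
\[
8\sigma^{1/3}\le\kappa\le\tfrac1{100},\quad \dot\kappa\ge-\tfrac\sigma{20},\quad|\bar Y_{a,b}-c|\le\tfrac\kappa5,\quad|V_{a,b}-\dot c|\le\tfrac\sigma{10}\ \text{ on }[a,b].
\]
Then they are strict at $t_1$.
\end{lem}

\begin{proof}
By symmetry, assume that $Y+H=c+\kappa$ at some $m$. We have $m\ne b$, because $H'(b-)=-\infty$. If $m=a'$, then
\[
\bar Y_{a,b}\ge\tfrac15(c-\kappa)+\tfrac45(c+\tfrac34\kappa)=c+\tfrac25\kappa,
\]
which is excluded. So $m$ is interior, $Y_m=-H'$ and $Y_{mm}\le-H''$. This gives $Y_m^{-4}Y_{mm}\le2m-a'-b$. Also $V-V_{a,b}\le(b-m)-(1-2\kappa)(m-a)$. By \eqref{WY},
\[
Y_t\le V_{a,b}-\sigma/5+2\kappa\sigma<\dot c+\dot\kappa,
\]
which is impossible at a first contact.
\end{proof}

\subsection{The family of data and the shooting conditions}
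Fix $\kappa_*=10^{-8}$, $\mu=10^{-30}$ and a large integer $n_0$. In this section $o(\cdot)$ refers to $n_0\to\infty$, uniformly in all other variables. Set
\begin{gather*}
m_j=\frac1{j^2\log j},\qquad \rho_j=\log\frac\mu{4m_j}\in[\log j,3\log j],\qquad\eps_j(t)=\frac1{j^3+t},\\
T_{n_0}=0,\qquad T_n=T_{n-1}+n^{250}.
\end{gather*}
Note that $\dot\eps_j=-\eps_j^2$ and $1+T_n\le n^{251}$. We call $[T_{n-1},T_n]$ \emph{stage $n$}. Let $\lambda(t)$ be linear on each stage, with $\lambda(T_n)=n$. Define
\begin{gather*}
\omega(i,j)=10(j-i)\log(j^2/i),\qquad h(\lambda,j)=50(j-\lambda)\log(\lambda j),\\
\Omega_j(t)=\max_{\lambda(t)\le\lambda\le j}h(\lambda,j).
\end{gather*}
Differentiating twice shows that, for $i<j$, the centered second differences satisfy
\begin{equation}\label{convex}
\Delta_j\omega\ge19/j,\qquad\Delta_i\omega\ge19/i,\qquad\Delta_jh\ge19/j .
\end{equation}

Fix $N>n_0$. We shall attach to each solution functions $c(t)$ and $c_j(t)$, $n_0<j\le N$, which locate the core and the bumps. Write
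\[
c_j^\pm=c_j\pm\eps_j,\qquad z_j=c_j-c,\qquad g_j=c_{j+1}-c_j .
\]
An index $j$ is \emph{active} at time $t$ if $t\le T_j$. The shooting conditions are, for all active $j$ and all active $i<j$,
\begin{gather}
-n_0+2\log(1+t)\le X\le c-3,\tag{X}\\
c_j^+-c\le\rho_j-3+T_j-t,\tag{U}\\
c_j^+-c\ge\max(\Omega_j(t),\rho_j-5),\tag{L1}\\
c_j^+-c_i^-\ge\omega(i,j).\tag{L2}
\end{gather}
We record two elementary facts.

\begin{itemize}
\item[(F1)] If (U) holds for the active $i<j$, then the upper bound on $c_j^+$ in (U) strictly exceeds the lower bounds in (L1) and (L2). Indeed $\Omega_j(t)\le100(j-\lambda(t))\log j\le T_j-t$, and $T_j-T_i\ge j^{250}>\omega(i,j)$.
\item[(F2)] At $t=T_i$, conditions (U) and (L1) make (L2) strict, since $h(i,j)-\rho_i>\omega(i,j)$.
\end{itemize}

Let $\mathcal P$ be the set of $p=(X_0,y_{n_0+1},\dots,y_N)$ satisfying these conditions at $t=0$, with $X=X_0$, $c=0$ and $c_j=y_j$. By (F1), each coordinate ranges over a nondegenerate interval depending continuously on the preceding ones. So $\mathcal P$ is homeomorphic to a cube, whose faces correspond to the ends of these intervals. On $\mathcal P$ we have $y_j\ge(j-n_0)\log j$.

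Take an even $0\le\varphi\in C_c^\infty(-\kappa_*/2,\kappa_*/2)$ with integral $1$. Take a smooth nondecreasing $\chi$, zero on $(-\infty,0]$, positive on $(0,\infty)$ and equal to $1$ on $[1,\infty)$. The datum attached to $p$ is
\begin{equation}\label{data}
u_0(x)=\mu\varphi(x)+\sum_{n_0<j\le N}m_j\varphi(x-y_j)+\chi(x-X_0)f(x),
\end{equation}
where $f$ is chosen as follows, independently of $N$ and $p$.

By Lemma \ref{energy}, for each $k\ge n_0$ there is $0<\delta_k\le k^{-1000}$ with this property: if $\|u_0\|_{H^1}\le\|\varphi\|_{H^1}+1$ and $t\le T_{k+1}$, then $u^3\le k^{-1000}$ on every unit interval carrying mass at most $\delta_k$. Put
\[
\theta(t)=n_0^{-2}e^{-8n_0}\Bigl(1-\frac1{2(1+t)}\Bigr),\qquad \xi=e^{-X(t)}-e^{-x},\qquad P=\theta\xi^8 .
\]
Choose a positive Schwartz function $f$ with $\|f\|_1\le\delta_{n_0}$ and $\int_{k-n_0-1}^\infty f\le\delta_k$ for $k>n_0$. Multiplying $f$ by a small constant, we also arrange that, for all $X_0\in[-n_0,-3]$,
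\[
\|\chi(\cdot-X_0)f\|_{H^1}\le1,\qquad W(0,x)<P(0,x)\ \text{ for }X_0<x\le-1 .
\]
The latter is possible because $\chi$ vanishes to infinite order at $0$. Note that $\nu:=M-\mu=o(1)$.

With $y_{n_0}=0$, put $a_j=W(0,y_j-\kappa_*/2)$ and $b_j=W(0,y_j+\kappa_*/2)$. The \emph{core} is the mass interval $[a_{n_0},b_{n_0}]$. For $j>n_0$, \emph{bump $j$} is $[a_j,b_j]$, of mass between $m_j$ and $m_j+\delta_j$. \emph{Gap $k$} is $(b_k,a_{k+1})$, with $a_{N+1}=M$; its mass is at most $\delta_k$. Define
\[
c_j(t)=y_j+\bar Y_{a_j,b_j}(t)-\bar Y_{a_j,b_j}(0),\qquad q_k=\bar Y_{0,b_k},
\]
so that $|c_j-\bar Y_{a_j,b_j}|\le\delta_j/m_j$. In stage $n$, with $\tau=(t-T_n+1)_+$, set
\[
c=(1-\tau)q_{n-1}+\tau q_n-\eps_{n_0}(t)+\eps_{n_0}(0)-q_{n_0}(0).
\]
This function is continuous and piecewise $C^1$, with $c(0)=0$ and $q_{n_0}(0)=o(1)$. Time derivatives below are one-sided where necessary.

We call $p$ \emph{admissible on $[0,t]$}, $t\le T_N$, if $t<T^*$ and the shooting conditions hold on $[0,t]$. In that case $g_j\ge10\log j$ for active $j<N$, and
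\begin{equation}\label{beta}
\beta:=\theta e^{-8X}\le n_0^{-2}(1+t)^{-16}.
\end{equation}

\subsection{The shape of an admissible solution}
Put $\kappa_j(t)=\max(\kappa_*-m_jt/30,\,j^{-3/5})$. In stage $n_0+1$ let $\rho=3$. In a later stage $n$ let
\[
e^{\rho(t)}=\max\bigl(e^{\rho_{n-1}}-\tfrac\mu2(t-T_{n-1}),\,e^3\bigr).
\]
Then $\rho>3$ is possible only for $t-T_{n-1}\le n^3$. The shape conditions in stage $n$ are the following.

\begin{itemize}
\item[(S1)] The core is $\kappa_*$-localized at $c$, and bump $j$ is $\kappa_j$-localized at $c_j$ for $n\le j\le N$.
\item[(S2)] $b_{n-1}-W\le G:=\frac\mu4e^{-\rho}(\cosh(\rho-d)-1)$ for $1\le d:=x-c\le\rho$.
\item[(S3)] $W\le P+Q$ for $X<x\le c-1$, where $Q=\mu(x-c+2)_+^3$.
\end{itemize}
In particular (S2) gives $Y(b_{n-1})\le c+\rho$, and (X) and (S3) give \eqref{flat}.

\begin{lem}[Velocities]\label{vel}
Let $t$ be in stage $n$. Suppose that $p$ is admissible and that (S1)--(S3) hold on $[0,t]$. Then at time $t$:
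\begin{enumerate}
\item $A(Y(b_{n-1}))\le\min(\mu e^{-\rho}/8,\ \delta_{n-1}+n^3e^{-z_n})$.
\item $0\le\dot c=o(1)$, $\bar Y_{a_{n_0},b_{n_0}}-c=o(1)$, and $c\ge3\log(1+t)-n_0+4$.
\item For $n\le j\le N$ we have $|V_{a_j,b_j}-\dot c_j|\le m_j/10$ on bump $j$, and
\begin{equation}\label{ode}
\dot c_j=(1+o(\tfrac1j))m_{j+1}e^{-g_j}-(1+o(\tfrac1j))m_{j-1}e^{-g_{j-1}}-E_j+o(\eps_j^2).
\end{equation}
The first term is absent if $j=N$, and the second if $j=n$. Moreover $0\le E_j\le n^3e^{-z_j}$ and $E_n\ge\mu e^{-z_n-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
\texttt{Step 1}: The gaps. If $\rho>3$, then $\lambda(t)\le n-\frac12$, so $z_n\ge48\log n$ by (L1), while $\rho\le3\log n$. If $\rho=3$, then $z_n\ge\rho_n-5-\eps_n$. Therefore
\begin{equation}\label{sep}
e^{\rho-z_n}\le n^{-45}\ \text{ if }\rho>3,\qquad Me^{\rho-z_n+\kappa_*}\le3\cdot10^4m_n\ \text{ always}.
\end{equation}
By (S1) and (S2), every gap $k\ge n-1$ has spatial length at least $1$. So $u^3\le k^{-1000}$ at its ends. Also
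\[
A(Y(b_{n-1}))\le\min(\nu,\ \delta_{n-1}+e^{\rho-z_n}).
\]
Since $\mu e^{-\rho}\ge4m_{n-1}$, this proves (1).

\texttt{Step 2}: The core. By \eqref{mean}, for $k\ge n-1$,
\begin{equation}\label{qk}
-k^{-1000}/\mu\le\dot q_k\le A(Y(b_k))\le\nu .
\end{equation}
For $t\ge T_n-1$, (U) gives $Y(b_n)\le c+\rho_n$. So $\Delta=q_n-q_{n-1}\ge0$ satisfies
\[
\Delta\le\frac{2m_n}\mu(c+\rho_n-q_{n-1})\le\frac{2m_n}\mu(\rho_n+1+\Delta),
\]
whence $\Delta=o(1)$. As $\eps_{n_0}^2\ge n^{-503}$, we get $0\le\dot c=o(1)$ and $c=q_{n-1}+o(1)$. The bound on $\dot c$ also holds at earlier times, so $c-X\le t+n_0$.

By (S2), (S3) and \eqref{beta}, the integral of $|Y-c|$ over the part of $(0,b_{n-1})$ outside the core is at most
\[
3\nu+\beta(t+n_0)+\int_1^\infty\min(\nu,e^{-s})\,ds=o(1).
\]
Together with $c=q_{n-1}+o(1)$, this gives $\bar Y_{a_{n_0},b_{n_0}}=c+o(1)$.

Next, \eqref{qk} with $k=n-1$ holds on all of $[0,t]$. Since $b_{n-1}\le2\mu$ and $m_jy_j\ge(j-n_0)/j^2$,
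\[
c\ge q_{n-1}(0)-2\ge\frac1{2\mu}\sum_{n_0<j<n}\frac{j-n_0}{j^2}-3\ge753\Bigl(\log\frac n{n_0+1}-1\Bigr)-3 .
\]
As $1+t\le n^{251}$, this completes (2).

\texttt{Step 3}: The bumps. Apply \eqref{mean} to bump $j$. Let $E_j$ be the mean attraction exerted on it by the mass $(0,b_{n-1})$. The bounds on $E_j$ follow from (S1) and (S2).

A Taylor expansion about the two means shows that bump $j+1$ contributes
\[
m_{j+1}e^{-g_j}\bigl(1+O(\kappa_j^2+\kappa_{j+1}^2)\bigr).
\]
For $t\ge j^3$ the relative error is $O(j^{-6/5})$. For $t\le j^3$ the whole term is $O(j^{-10})=o(\eps_j^2)$. Bump $j-1$ is treated in the same way when $j>n$.

The mass beyond $a_{j+2}$ contributes at most $e^{-g_j-g_{j+1}}=o(\frac1j)m_{j+1}e^{-g_j}$. For $j\ge n+2$, the mass $(b_{n-1},b_{j-2})$ contributes at most $e^{-g_{j-1}-g_{j-2}}$, which is absorbed likewise. The remaining gaps have indices between $j-2$ and $j+1$. They and the boundary terms contribute $O(j^{-990})=o(\eps_j^2)$. This proves \eqref{ode}.

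On the bump, $\partial_xV_{a_j,b_j}$ is the sum of the attractions from the two sides. By \eqref{sep} and the bound on the $g_k$, it is at most $10^5m_j$. So $V_{a_j,b_j}$ oscillates by at most $2\cdot10^{-3}m_j$, and its mean is $\dot c_j+O(j^{-990})$.
\end{proof}

\begin{lem}[Persistence of the shape]\label{shape}
If $p$ is admissible on $[0,t]$, then (S1)--(S3) hold on $[0,t]$.
\end{lem}

\begin{proof}
We show by induction on the stage that the inequalities are strict. This is true at $t=0$ by construction.

\texttt{Step 1}: Change of stage. At $T_n$ only (S2) changes. We must check
\[
b_n-W<m_n(\cosh(\rho_n-d)-1)\qquad(1\le d\le\rho_n).
\]
For $d\le3$ the right side is at least $\mu/1000>\nu$, while the left side is at most $\nu$. For $3\le d\le\rho_n-2$, the old condition (S2) bounds the left side by $b_n-b_{n-1}\le2m_n$, and $\cosh2-1>2$. For $d\ge\rho_n-2$ the left side is negative, by (U) and (S1).

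Now consider a first time in stage $n$ at which one of the inequalities ceases to be strict. Lemma \ref{vel} applies at that time. By Lemma \ref{loc}, the inequality is not in (S1); for the core we use $|V_{a_{n_0},b_{n_0}}|\le\nu$.

\texttt{Step 2}: No contact in (S2). At $d=1$ we have $G\ge\mu/30>\nu$. A contact at $d=\rho$ is impossible, since there $\partial_x(b_{n-1}-W-G)=-u<0$. At an interior contact,
\[
u=-G_x,\qquad-u_x\le G_{xx},\qquad-W_t\ge G_t,
\]
and each of $G,-G_x,G_{xx}$ is at most $\frac\mu4e^{-d}$. Since $\dot c\ge0$ and $-\frac\mu2e^{-\rho}\le\dot\rho\le0$,
\[
G_t=-\dot\rho G+u(\dot\rho+\dot c)\ge-\tfrac12\mu e^{-d}u .
\]
On the other hand $V\le G+A(Y(b_{n-1}))-\mu e^{-d-\kappa_*}$. By Lemma \ref{vel}(1),
\[
-W_t=u(V-uu_x)\le-\tfrac35\mu e^{-d}u ,
\]
a contradiction.

\texttt{Step 3}: No contact in (S3). Write $\bar W=P+Q$. Since $u$ is smooth and vanishes to the left of $X$, the ratio $W/\bar W$ extends continuously by $0$ to $x=X$. Also $W\le\nu$ for $x\le c-1$, while $Q=\mu$ at $x=c-1$. So a contact is interior. By \eqref{WY} it satisfies $D\bar W\le\bar W_x^2\bar W_{xx}$, where $D=\partial_t+V\partial_x$. Now
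\[
D\xi=-\int_X^xe^{-y}u\,dy-e^{-x}B\ge-2e^{-X}W,\qquad0<\xi\le e^{-X}.
\]
Hence $DP\ge(\dot\theta/\theta)P-16\beta(P+Q)$. Where $Q>0$, we have
\[
V-\dot c\ge\mu e^{-2-\kappa_*}-o(1)\ge\mu/10 ,
\]
so $DQ\ge\mu Q_x/10$. Furthermore
\[
Q\le Q_x/3,\quad Q_x\le3\mu,\quad P_x^2\le64\beta P,\quad\bar W_{xx}\le56\beta+6\mu\le7\mu .
\]
Combining these bounds,
\[
D\bar W-\bar W_x^2\bar W_{xx}\ge(\dot\theta/\theta-17\beta)P+(\mu/10-6\beta-42\mu^2)Q_x .
\]
This is positive, by \eqref{beta} and $\dot\theta/\theta\ge\frac12(1+t)^{-2}$. We again have a contradiction.
\end{proof}

\subsection{The shooting argument}

\begin{lem}[Immediate exit]\label{exit}
Let $p$ be admissible on $[0,t]$, with $T_{n-1}\le t<T_n$. Suppose that equality holds at time $t$ in (X), or in one of (U), (L1), (L2) with indices at least $n$. Then that condition fails at all slightly later times.
\end{lem}

\begin{proof}
By Lemma \ref{shape}, we may use Lemma \ref{vel}.

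\texttt{Case 1}: (X). If $X=c-3$, then $\dot X=A(X)\ge\mu e^{-4}>\dot c$. If $X=-n_0+2\log(1+t)$, then by (S3) and Lemma \ref{vel}(2),
\[
\dot X\le W(t,c-2)+Me^{X-c+2}\le\beta+\frac1{1+t}<\frac2{1+t}.
\]

\texttt{Case 2}: (U). It suffices to note that $|\dot c_j^+|+\dot c<1$.

\texttt{Case 3}: $c_j^+-c=\rho_j-5$. Then $j=n$, because $\Omega_j\ge h(n,j)>\rho_j$ for $j>n$. Now $E_n\ge4m_n$, so \eqref{ode} gives $\dot c_n^+<0\le\dot c$.

\texttt{Case 4}: $c_j^+-c=h(\lambda,j)$ for some $\lambda\in[\lambda(t),j]$. Put
\[
s_+=h(\lambda,j+1)-h(\lambda,j),\qquad s_-=h(\lambda,j)-h(\lambda,j-1)\le102\log j .
\]
If $j<N$, condition (L1) for $j+1$ gives $g_j\ge s_+-o(\frac1j)$. If $j>n$, condition (L1) for $j-1$ gives $g_{j-1}\le s_-+o(\frac1j)$; here we note that $h(\lambda,j-1)\le0$ when $\lambda\ge j-1$. If $j=n$, then $z_n\le s_-$, so $E_n\ge m_{n-1}e^{-s_-}$. In all cases \eqref{convex} and \eqref{ode} yield
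\begin{equation}\label{push}
\dot c_j^+\le-j^{-1}m_je^{-s_-}.
\end{equation}
If $\lambda>\lambda(t)$, then $\Omega_j\ge h(\lambda,j)$ for a while, and we are done because $\dot c\ge0$.

If $\lambda=\lambda(t)$, maximality gives $\partial_\lambda h\le0$, that is, $j\le\lambda(1+\log(\lambda j))$. Hence $j\le n^2$, and
\[
\frac d{dt}h(\lambda(t),j)\ge-150n^{-250}\log n>-n^{-212}\ge-j^{-106}\ge\dot c_j^+-\dot c .
\]

\texttt{Case 5}: $c_j^+-c_i^-=\omega(i,j)$. Compare this equality with (L2) for the pairs $(i,j\pm1)$, using $\omega(i,i)=0$ when $j-1=i$. As in Case 4 we obtain \eqref{push}, now with $s_-=\omega(i,j)-\omega(i,j-1)$. So $\dot c_j^+<0$.

For the left bump, put
\[
s_+=\omega(i-1,j)-\omega(i,j),\qquad s_-=\omega(i,j)-\omega(i+1,j).
\]
The pairs $(i\pm1,j)$ give $g_i\le s_-+o(\frac1i)$ and, if $i>n$, $g_{i-1}\ge s_+-o(\frac1i)$. Since $s_-\le\omega(i,j)\le20(j-n)\log j$, condition (L1) gives
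\[
z_i\ge h(n,j)-\omega(i,j)\ge s_-+10\log j .
\]
Thus $E_i=o(\frac1i)m_ie^{-s_-}$. Finally $m_{i-1}\le(1+5/i)m_{i+1}$, while $s_+-s_-\ge19/i$ by \eqref{convex}. So \eqref{ode} gives $\dot c_i^->0$, and $c_j^+-c_i^-$ decreases strictly.
\end{proof}

\begin{prop}\label{shoot}
For every $N>n_0$, some $p\in\mathcal P$ is admissible on $[0,T_N]$.
\end{prop}

\begin{proof}
Assign the two inequalities (X) to the index $n_0$. Assign the upper condition (U) and the lower conditions (L1), (L2) to the index $j$. Let $\mathcal C_k^+$ (resp.\ $\mathcal C_k^-$) be the set of $p$ which are admissible on some $[0,t]$ and, at time $t$, give equality in an upper (resp.\ lower) condition with index $k$ that is then in force. Each of these sets contains the corresponding face of $\mathcal P$.

The sets are closed. Indeed, let $p_l\to p$, with equality at times $t_l\to\bar t$. Lemma \ref{shape} and Corollary \ref{edge} give $T^*(p)>\bar t$. By Lemma \ref{stab}, $X$ and $W$ converge, and hence so do $Y$, $c$ and the $c_j$. The conditions and the equality therefore pass to the limit.

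Also $\mathcal C_k^+\cap\mathcal C_k^-=\emptyset$. The two equalities cannot occur at the same time, by (F1) and Lemma \ref{vel}(2). By (F2), the earlier one involves only indices that remain active afterwards. Lemma \ref{exit} then contradicts admissibility up to the later time.

Suppose that no $p$ is admissible on $[0,T_N]$. Given $p$, let $\bar t$ be the supremum of its times of admissibility. Corollary \ref{edge}, applied to a constant sequence of data, gives $\bar t<T^*$. So $p$ is admissible on $[0,\bar t]$, and $\bar t<T_N$. One of the finitely many conditions must be an equality at $\bar t$. Hence the sets $\mathcal C_k^\pm$ cover $\mathcal P$.

The Poincar\'e--Miranda theorem \cite{Ku} says that continuous functions $F_k$ on a cube, with $F_k\le0$ on the $k$th lower face and $F_k\ge0$ on the opposite face, have a common zero. Apply it to
\[
F_k=\operatorname{dist}(\cdot,\mathcal C_k^-)-\operatorname{dist}(\cdot,\mathcal C_k^+).
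\]
The common zero lies in one of $\mathcal C_k^\pm$ for some $k$, and hence in both. This is a contradiction.
\end{proof}

We can now finish the construction.

\begin{proof}[Proof of Theorem \ref{thm3}]
We first bound the parameters given by Proposition \ref{shoot}, uniformly in $N$. On $[T_{j-1},T_j-1]$, Lemma \ref{vel} and \eqref{qk} give
\[
\dot z_j\ge-2j^3e^{-z_j}-3\eps_{n_0}^2 .
\]
By (U), $z_j(T_j-1)\le\rho_j$. Since $\int_0^\infty\eps_{n_0}^2\,dt=o(1)$, integration yields $z_j(T_{j-1})\le254\log j$. In particular this bounds $y_{n_0+1}$.

Let $j>n_0+1$ and $t\le T_{j-1}$. Apart from gap $j-1$, all the mass lies to the left of $c_{j-1}+\kappa_*$ or to the right of $c_j-\kappa_*$. So \eqref{mean} gives
\[
\dot g_{j-1}\ge-e^{-g_{j-1}}-\eps_{n_0}^2 .
\]
As $g_{j-1}(T_{j-1})\le z_j(T_{j-1})$, integration yields $y_j-y_{j-1}\le255\log j$. Thus
\begin{equation}\label{yj}
(j-n_0)\log j\le y_j\le255j\log j .
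\end{equation}

Pass to a subsequence $N\to\infty$ along which $X_0$ and every $y_j$ converge. Since $\sum m_j<\infty$, the data \eqref{data} converge in $L^1$ and in every $H^k$. The limit $u_0$ is given by \eqref{data} with an infinite sum, and it has an edge. By Lemma \ref{shape}, the approximating solutions satisfy \eqref{flat} on $[0,T_N]$. Corollary \ref{edge}, with $\bar t$ arbitrary, gives $T^*(u_0)=\infty$. Finally, by \eqref{yj}, for $R\ge2$,
\[
\int_{-R}^R|x|u_0\,dx\le C+\sum_{n_0<j\le R+n_0+1}m_j(y_j+1)\le C\log R .
\]
A translation puts the edge at the origin.
\end{proof}

\end{document}
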